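\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\Rm{\mathbb R}
\def\Tm{\mathbb T}
\def\Zm{\mathbb Z}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\newcommand{\pn}[2]{[\![#1]\!]_{#2}}
\allowdisplaybreaks \numberwithin{equation}{section}

\title[The magneto-geostrophic equation]{Beyond the Caffarelli--Vasseur threshold: the critical dissipation for the magneto-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regularity theory of Caffarelli--Vasseur and Kiselev--Nazarov reaches the dissipation at which the drift is scale invariant. For Moffatt's magneto-geostrophic equation this is the full Laplacian, and the problem with dissipation $(-\Delta)^\gamma$, $\gamma<1$, has been regarded as supercritical. We show that the true threshold is $\gamma=3/4$. Above it, all smooth solutions are global, whatever the size of the data and of the source. Below it, there is a smooth source that drives the solution from rest to a singularity in finite time. The proofs are elementary and exploit the anisotropy of the constitutive law.
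\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Caffarelli and Vasseur \cite{CV} showed that solutions of the drift diffusion equation with dissipation $(-\Delta)^{1/2}$ become H\"older continuous when the drift is divergence free and bounded in BMO. Kiselev and Nazarov \cite{KN} obtained such an estimate by a short duality argument. These results, like \cite{KNV}, give global regularity for the surface quasi-geostrophic (SQG) equation with critical dissipation. Here ``critical'' means that the bound on the drift supplied by the maximum principle is scale invariant. For general drifts one cannot go past this point \cite{SVZ}. The main question left is whether it is also the true threshold for the nonlinear models.

We answer this question for the magneto-geostrophic (MG) equation, another geophysical model whose global regularity was obtained by the method of \cite{CV}. For this equation the answer is no, and we find the correct threshold.

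We work on $\Tm^3=(\Rm/2\pi\Zm)^3$. The MG equation, proposed by Moffatt and Loper \cite{ML} in connection with the Earth's core, is
\begin{equation}\label{mg}
\theta_t+(u\cdot\nabla)\theta+(-\Delta)^\gamma\theta=S,\qquad u=M\theta .
\end{equation}
Here $S$ is a given source and $M$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
M(k)=\frac{\big(k_2k_3|k|^2-k_1k_2^2k_3,\ -k_1k_3|k|^2-k_2^3k_3,\ k_2^2(k_1^2+k_2^2)\big)}{k_3^2|k|^2+k_2^4}
\end{equation}
for $k_3\neq0$. As usual, $M(k)=0$ for $k_3=0$. The physical parameters have been set to one; other positive values affect only numerical constants. The symbol is real and even, and $k\cdot M(k)=0$. Along the curve $k=(\lambda,\lambda^{1/2},1)$ it has size $|k|$, so the velocity is one derivative more singular than $\theta$. The critical exponent in the above sense is therefore $\gamma=1$.

\begin{theorem}\label{main1}
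Let $3/4<\gamma\le1$, $\theta_0\in C^\infty(\Tm^3)$ and $S\in C^\infty(\Tm^3\times[0,T])$. Then \eqref{mg} has a unique smooth solution on $[0,T]$ with initial data $\theta_0$. Set $B=\|\theta_0\|_{L^\infty}+\int_0^T\|S\|_{L^\infty}\,dt$. There are $C$ and $p$, depending only on $\gamma$, such that
\begin{equation}\label{apriori}
\|\theta(\cdot,t)\|_{C^{1/2}}+\|u(\cdot,t)\|_{L^\infty}\le \frac{C\big(B(1+B)^p+\|S\|_{L^\infty}\big)}{\min(1,t)},\qquad 0<t\le T.
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $0<\gamma<3/4$ and $0<\beta<1$. There are $S\in C^\infty(\Tm^3\times[0,1])$ and a solution $\theta\in C^\infty(\Tm^3\times[0,1))$ of \eqref{mg} such that $\theta(\cdot,0)=0$ and
\[
\limsup_{t\to1}\|\theta(\cdot,t)\|_{C^\beta}=\infty .
\]
For $\gamma>1/2$ it is the only smooth solution with this initial data and source.
\end{theorem}

\noindent\emph{Remark.} The MG equation is often considered for functions with zero mean in $x_3$. Theorem~\ref{main1} needs no such condition. In Theorem~\ref{main2}, both $\theta$ and $S$ satisfy it.
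\smallskip

Global regularity for $\gamma=1$ is due to Friedlander and Vicol \cite{FV1}, who used De Giorgi's method for drifts in ${\rm BMO}^{-1}$. Friedlander, Rusin and Vicol \cite{FRV} studied the range $\gamma<1$. They proved local well-posedness for $\gamma>1/2$ and Lipschitz ill-posedness for $\gamma<1/2$, and they obtained global solutions for small data and for data with frequencies in a plane. To our knowledge, neither global regularity for general large data nor a finite time singularity was known for any $\gamma\in(1/2,1)$. Theorems~\ref{main1} and~\ref{main2} decide the problem with a smooth source for every $\gamma$ in this range except $3/4$. They also show that the case $\gamma=1$ is in fact subcritical.

The number $3/4$ can be guessed as follows. At $k=(\lambda,\lambda^{1/2},1)$ the components of $M$ have sizes $(\lambda^{1/2},\lambda,\lambda)$. The two large components multiply the two small derivatives, so every product $M_jk_j$ is at most of order $\lambda^{3/2}$. Theorem~\ref{main1} rests on a weight that extends this count to all interactions.

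For Theorem~\ref{main2} we stack infinitely many waves, each amplified by the gradient of the previous one. This scheme is due to C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, who used it for the porous media equation; see also \cite{ABC}. The amplification comes from the evenness of the symbol, as in \cite{FV2}. The new feature is that each layer consists of two waves, whose vertical shears cancel while their gradients do not.

We do not resolve the supercritical SQG problem; see Section~\ref{disc}. Below, $\alpha=2\gamma$, $\Lambda=(-\Delta)^{1/2}$, and the spectrum of a function is the support of its Fourier transform in $x$.

\section{Preliminaries}\label{prem}

We need two facts about multipliers. For $L\in[1,\infty)^3$ put $\langle x\rangle_L=1+\sum_iL_i|x_i|$, where $|x_i|$ is the distance to $2\pi\Zm$.

\begin{lemma}\label{kernel}
Let $f$ have spectrum in the box $\{|k_i|\le RL_i\}$. Let $m$ be smooth on the doubled box, with $|L^\nu\partial^\nu m|\le H$ there for all $|\nu|\le r+4$, where $r\ge0$ is an integer. Then
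\[
\|\langle x\rangle_L^r\,m(D)f\|_{L^\infty}\le C(r,R)\,H\,\|\langle x\rangle_L^r f\|_{L^\infty}.
\]
\end{lemma}
\begin{proof}
Multiply $m$ by a smooth cutoff adapted to the two boxes. Integration by parts bounds the inverse Fourier transform of the product on $\Rm^3$ by $CHL_1L_2L_3(1+\sum L_i|y_i|)^{-r-4}$. Convolve with $f$ and use $\langle x\rangle_L\le\langle x-y\rangle_L\langle y\rangle_L$.
\end{proof}

For $N\in[1,\infty)^3$ write $|N|=\max_i N_i$, and define
\[
A(N)=\frac{|N|^2}{|N|N_3+N_2^2}.
\]
Directly from the definition,
\begin{equation}\label{Aprop}
\tfrac12\le A(N)\le|N|,\qquad A(N)^{1/2}(N_2+N_3)\le3|N|.
\end{equation}

\begin{lemma}\label{symb}
On the set of $k\in\Rm^3$ with $|k_3|\ge1/2$ and $N_i/C_0\le\max(1,|k_i|)\le C_0N_i$ for all $i$, we have
\[
|N^\nu\partial^\nu M_1|\le CA(N)^{1/2},\qquad |N^\nu\partial^\nu M_2|+|N^\nu\partial^\nu M_3|\le CA(N),
\]
where $C=C(\nu,C_0)$.
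\end{lemma}
\begin{proof}
Let $e=|N|N_3+N_2^2$. On this set the denominator in \eqref{symbol} is at least $ce^2$. A monomial $k^\mu$ satisfies $|N^\nu\partial^\nu k^\mu|\le CN^\mu$. For the monomials of the denominator, $N^\mu\le e^2$. For those of the first numerator, $N^\mu\le|N|^2N_2N_3\le|N|e^{3/2}$. For those of the other two, $N^\mu\le|N|^2e$. The quotient rule gives the result.
\end{proof}

We use a separate dyadic decomposition in each variable. Fix an even $\eta_1\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\eta_n(s)=\eta_1(s/n)-\eta_1(2s/n)$ for $n=2,4,\dots$. For a triple $N$ of powers of two, let $P_N$ be the multiplier with symbol $\prod_i\eta_{N_i}(k_i)$.

Apply Lemma~\ref{kernel} with $L=N$ to $M_j$, cut off smoothly to a neighborhood of the spectrum of $P_N$ and to $|k_3|\ge1/2$. This gives
\begin{equation}\label{block}
\begin{gathered}
\|M_1P_Nf\|_{L^\infty}\le CA(N)^{1/2}\|P_Nf\|_{L^\infty},\\
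\|M_jP_Nf\|_{L^\infty}\le CA(N)\|P_Nf\|_{L^\infty},\quad j=2,3.
\end{gathered}
\end{equation}
In the same way $\|\partial_jP_Nf\|_{L^\infty}\le CN_j\|f\|_{L^\infty}$, and
\begin{equation}\label{heat}
\|e^{-t\Lambda^\alpha}P_Nf\|_{L^\infty}\le Ce^{-ct|N|^\alpha}\|P_Nf\|_{L^\infty},\qquad |N|\ge2.
\end{equation}
Summing \eqref{block}, we see that if the spectrum of $f$ lies in $\{|k|\le H\}$, $H\ge2$, then
\begin{equation}\label{crude}
H^{1/2}\|M_1f\|_{L^\infty}+\|M_2f\|_{L^\infty}+\|M_3f\|_{L^\infty}\le CH(\log H)^3\|f\|_{L^\infty}.
\end{equation}

\section{The proofs of the main results}\label{proofs}

Each theorem follows from one key statement. We derive the theorems here and prove these statements in the next two sections.

For Theorem~\ref{main1} we use the norms
\[
\|f\|_s=\sup_N|N|^sA(N)^{1/2}\|P_Nf\|_{L^\infty}.
\]
There are at most $3(j+1)^2$ triples with $|N|=2^j$. So \eqref{Aprop} and \eqref{block} give
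\begin{equation}\label{embed}
\|f\|_{C^{1/2}}+\sum_N\|MP_Nf\|_{L^\infty}\le C(s)\|f\|_s,\qquad s>1/2.
\end{equation}
A function is smooth exactly when all these norms are finite.

\begin{theorem}\label{key1}
Let $s\ge s_0>1/2$. Then
\begin{align}
\|Mf\cdot\nabla g\|_{-1}&\le C\big(\|f\|_{s_0}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{s_0}\big),\label{tame}\\
\|Mf\cdot\nabla g\|_{s-s_0-1}&\le C\big(\|f\|_{s}\|g\|_{s_0}+\|f\|_{s_0}\|g\|_{s}\big).\label{higher}
\end{align}
\end{theorem}

The estimate \eqref{tame} loses only $s_0+1$ derivatives, and it is linear in the high norm once the $L^\infty$ norm is known.

\begin{proof}[Proof of Theorem~\ref{main1}]
Since $\alpha>3/2$, we can fix $s_0\in(1/2,\alpha-1)$. By \eqref{heat},
\[
\|e^{-t\Lambda^\alpha}f\|_s\le Ct^{-(s_0+1)/\alpha}\|f\|_{s-s_0-1},\qquad 0<t\le1,
\]
and the power of $t$ is integrable. By \eqref{higher}, Duhamel's formula is a contraction in each norm $\|\cdot\|_s$, $s\ge s_0$, for a short time. This gives local existence and uniqueness. The estimate \eqref{higher} is linear in $\|\theta\|_s$. So, by Gronwall's inequality with an integrable kernel, the solution stays smooth as long as $\|\theta\|_{s_0}$ stays bounded.

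By the maximum principle (see e.g.\ \cite{CC}), $\|\theta\|_{L^\infty}\le B$. Let $\bar t=\min(1,t)$ and $Y=\sup\bar t\,\|\theta(\cdot,t)\|_{s_0}$, where the supremum is over a compact interval $[0,T']$ on which $\theta$ is smooth. Use Duhamel's formula on $[t-\bar t/2,t]$, where $\|\theta\|_{s_0}\le2Y/\bar t$. By \eqref{heat}, \eqref{tame} and $|N|^{s_0}A^{1/2}\le|N|^\alpha$, for $|N|\ge2$ we get
\[
\bar t\,|N|^{s_0}A(N)^{1/2}\|P_N\theta(\cdot,t)\|_{L^\infty}\le C\big(B+\|S\|_{L^\infty}+|N|^{s_0+1-\alpha}BY\big).
\]
Choose $N_*=C_1(1+B)^{1/(\alpha-1-s_0)}\ge2$, with $C_1$ so large that the last term contributes at most $Y/2$ for $|N|\ge N_*$. For $|N|<N_*$ the left hand side is at most $CN_*^{s_0+1/2}B$. Hence
\[
Y\le C\big(B(1+B)^p+\|S\|_{L^\infty}\big),\qquad p=\frac{s_0+1/2}{\alpha-1-s_0}.
\]
So the solution continues to time $T$, and \eqref{embed} gives \eqref{apriori}.
\end{proof}

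For Theorem~\ref{main2} we shift time to $[-1,0]$. Fix $h\in(0,1/100)$ with $\alpha\le3/2-4h$ and $3h\le\beta$, and let $\epsilon=h^2/20$. Take a large $\lambda_0$ and define $\lambda_n$ by $\lambda_{n-1}=\lambda_n^{1-h}$. Set
\begin{gather*}
q(n)=\big(\lceil\lambda_n\rceil,\ \lceil\lambda_n^{(1+\epsilon)/2}\rceil,\ \lceil\lambda_n^\epsilon\rceil\big),\qquad a_n=\lambda_n^{-h},\qquad g_n=a_nq_2(n),\\
\sigma_n=g_{n-1}\,q_1(n)/q_3(n),\qquad \tau_n=\sigma_n^{-1}(\log\lambda_n)^2 .
\end{gather*}
These will be the frequency, amplitude, $x_2$-gradient, growth rate and lifetime of the $n$th layer. Comparing exponents, for large $\lambda_0$ we have
\begin{equation}\label{scales}
\lambda_n^{3/2-2h}\le\sigma_n\le\lambda_n^{3/2},\qquad \sigma_{n-1}\le\lambda_n^{-h}\sigma_n,\qquad g_{n-2}\le\lambda_n^{-h/3}g_{n-1}.
\end{equation}

Denote the left hand side of \eqref{mg} by $E(\theta)$, and let
\[
\cR f(x)=-f(x_1,x_2,\pi-x_3).
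\]
Since $M$ is even, $E$ preserves oddness in $x$. Since $M_1,M_2$ are odd in $k_3$ and $M_3$ is even in $k_3$, we have $M\cR f\cdot\nabla\cR g=\cR(Mf\cdot\nabla g)$. Thus $E$ commutes with $\cR$. An $\cR$-invariant function has zero mean in $x_3$.

\begin{definition}
An $n$th layer is a real, smooth, $\cR$-invariant function $\vartheta$ on $\Tm^3\times[-1,0]$, odd in $x$, with the following properties. We omit the index $n$.
\begin{itemize}
\item[(L1)] Its spectrum lies in $\{|k_i|\le q_i\log\lambda\}$.
\item[(L2)] The functions $\vartheta$, $(q_3/q_2)M_1\vartheta$, $(q_3/q_1)M_2\vartheta$ and $(q_3/q_1)M_3\vartheta$ are bounded by $a\log\lambda$.
\item[(L3)] $|\partial_t\vartheta|\le\lambda^\epsilon\sigma a$.
\item[(L4)] $g/2\le\partial_2\vartheta(0,0)\le2g$ and $|\partial_3M_1\vartheta(0,0)|\le\lambda^{-h^2/2}g$.
\end{itemize}
\end{definition}

Fix a smooth $\zeta:\Rm\to[0,1]$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[-1/2,\infty)$. The function
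\[
\vartheta_0=\zeta(t)\,a_0\sin(q_2(0)x_2)\cos x_3
\]
is a $0$th layer for large $\lambda_0$, because $M$ is bounded on the plane $k_1=0$.

\begin{theorem}\label{key2}
For every integer $K\ge1$ there is $\lambda(K)$ with the following property. Suppose that $\lambda_0\ge\lambda(1)$, $\lambda_n\ge\lambda(K)$, and that $\vartheta_j$ is a $j$th layer for each $j<n$. Let $\Theta=\sum_{j<n}\vartheta_j$. Then there is an $n$th layer $\vartheta_n$, vanishing for $t\le-\tau_n$, such that
\begin{equation}\label{resid}
\|E(\Theta+\vartheta_n)-E(\Theta)\|_{L^\infty}\le\lambda_n^{-K}.
\end{equation}
If $\vartheta_1,\vartheta_2,\dots$ are all produced in this way, then $\|\vartheta_n\|_{C^j_{x,t}}\le C_j\lambda_n^{C_j}$ for every $j$, with $C_j$ independent of $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $\lambda_0\ge\lambda(1)$ large, and choose $K_n\to\infty$ so slowly that $\lambda_n\ge\lambda(K_n)$. Construct the layers one after another and let $\theta=\sum_n\vartheta_n$. For $t<0$ the sum is locally finite, and $\theta(\cdot,-1)=0$.

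We have $E(\theta)=E(\vartheta_0)+\sum_{n\ge1}S_n$, where $S_n$ is the difference in \eqref{resid}. With new constants $C_j$, interpolation gives
\[
\|S_n\|_{C^j}\le C_j\|S_n\|_{L^\infty}^{1/2}\|S_n\|_{C^{2j}}^{1/2}\le C_j\lambda_n^{C_j-K_n/2}.
\]
So $S=E(\theta)$ extends smoothly to $\Tm^3\times[-1,0]$.

At time $t=-\tau_{n+1}$ only the layers up to the $n$th are present. By (L1)--(L4), Bernstein's inequality and \eqref{scales}, $\partial_2\theta(0,t)\ge g_n/4$ for large $n$. In the variable $x_2$, the function $\theta$ is a trigonometric polynomial of degree at most $d=q_2(n)\log\lambda_n$. Therefore
\[
\|\theta(\cdot,-\tau_{n+1})\|_{C^\beta}\ge cd^{\beta-1}g_n\ge c\,\lambda_n^{\beta/2-h}/\log\lambda_n\to\infty .
\]

Finally, let $w$ be the difference of $\theta$ and another smooth solution. Since $|M(k)|\le C|k|$, on compact time intervals we have $|\int w\,Mw\cdot\nabla\theta\,dx|\le C\|w\|_{H^{1/2}}^2$. For $\gamma>1/2$ the dissipation absorbs this term up to $C\|w\|_{L^2}^2$, and so $w=0$.
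\end{proof}

\section{The estimate of the nonlinearity}\label{nonlin}

\begin{proof}[Proof of Theorem~\ref{key1}]
Since $Mf$ is divergence free, $Mf\cdot\nabla g=\sum_j\partial_j(g\,M_jf)$. Fix $N$ and write $A=A(N)$, $\ell=\log(2|N|)$. We have to bound
\[
I_j=A^{1/2}\|P_N\partial_j(g\,M_jf)\|_{L^\infty}
\]
by $C|N|^{1+s_0-s}$ times the norms on the right hand side, with $s=s_0$ in the case of \eqref{tame}. As $s_0>1/2$, a factor $|N|^{3/2-s}\ell^6$ is acceptable. Split $f=f_{\rm hi}+f_{\rm lo}$, where $f_{\rm hi}$ is the sum of $P_{N'}f$ over $|N'|\ge|N|/16$. We write $A'=A(N')$ and $A''=A(N'')$.

First, consider \textbf{the components $j=2,3$}. By \eqref{Aprop} and \eqref{embed},
\[
I_j\le C|N|\,\|g\|_{L^\infty}\|M_jf\|_{L^\infty}\le C|N|\,\|g\|_{L^\infty}\|f\|_{s_0}.
\]
This is what \eqref{tame} requires. For \eqref{higher}, note that \eqref{block} and $A'\le|N'|$ give
\[
\|M_jf_{\rm hi}\|_{L^\infty}\le C\|f\|_s\sum_{|N'|\ge|N|/16}|N'|^{1/2-s}\le C|N|^{1/2-s}\ell^2\|f\|_s.
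\]
In the product with $M_jf_{\rm lo}$, only blocks $P_{N''}g$ with $|N''|$ comparable to $|N|$ contribute. So this product adds at most $C|N|^{1-s}\ell^2\|f\|_{s_0}\|g\|_s$ to $I_j$.

Next, consider \textbf{the component $j=1$}. By \eqref{block}, $\|M_1P_{N'}f\|_{L^\infty}\le C|N'|^{-s}\|f\|_s$. Since $A^{1/2}N_1\le|N|^{3/2}$, the contribution of $f_{\rm hi}$ is at most
\[
C|N|^{3/2-s}\ell^2\|f\|_s\|g\|_{L^\infty}.
\]
The contribution of $f_{\rm lo}$ is a sum over at most $C\ell^6$ pairs $N',N''$. For these pairs $|N'|<|N|/16$, the number $|N''|$ is comparable to $|N|$, and $N_i''\le4(N_i+N_i')$. Hence
\[
\frac1{A''}=\frac{N_3''}{|N''|}+\frac{(N_2'')^2}{|N''|^2}
\le C\Big(\frac1A+\frac{N_3'}{|N|}+\frac{(N_2')^2}{|N|^2}\Big)
\le C\Big(\frac1A+\frac{|N'|}{|N|A'}\Big).
\]
Multiplying by $AA'$ and using \eqref{Aprop}, we obtain the main inequality
\[
\frac{AA'}{A''}\le C\Big(A'+\frac{A|N'|}{|N|}\Big)\le C|N'|\le C|N|.
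\]
So each pair contributes at most
\[
CA^{1/2}|N|\cdot(A')^{1/2}\|f\|_{L^\infty}\cdot|N|^{-s}(A'')^{-1/2}\|g\|_s\le C|N|^{3/2-s}\|f\|_{L^\infty}\|g\|_s .
\]
These two bounds serve for both \eqref{tame} and \eqref{higher}.
\end{proof}

\section{The evolution of a wave packet}\label{packet}

In this section we prove Theorem~\ref{key2}. Fix $n$ and $K$, and drop the index $n$. Write $p=q(n-1)$, and mark the other quantities of index $n-1$ by a subscript minus. Let $U=M\Theta$ and $G=\partial_2\vartheta_-(0,0)$. Set
\[
\delta=(p_3/q_3)^{1/2},\qquad L=(\delta^{-3}p_1,\ \delta^{-3}p_2,\ \delta^{-1}p_3),\qquad\langle x\rangle=\langle x\rangle_L .
\]
The small parameter $\delta$ is comparable to $\lambda^{-\epsilon h/2}$. The new layer will be concentrated in $|x_i|\le1/L_i$ and in the mirror image of this box.

We write $X\lesssim Y$ if $X\le C(\log\lambda)^CY$, with $C$ depending only on $K$ and $h$. We take $\lambda$ large in terms of $K$ and $h$, so that such factors are smaller than any fixed power of $\lambda$ we meet. The definitions give
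\begin{equation}\label{rel1}
\begin{gathered}
p_i\le\delta L_i,\qquad L_i\le\delta q_i,\qquad q_3+L_1^{1/2}\le L_2\le L_1,\\
p_1q_2\le\lambda^{-h/3}q_1p_2,\qquad q_3\delta^{-3}\le\lambda^{h^2/10},\qquad\lambda^{-h^2/3}\le\delta^3 .
\end{gathered}
\end{equation}
Since $\sigma=a_-p_2q_1/q_3$ and $a/a_-=\lambda^{-h^2}$, it follows from \eqref{rel1} and \eqref{scales} that
\begin{equation}\label{rel2}
a_-p_1q_2+g_-L_1+q_1+\lambda^\alpha\le\delta\sigma,\qquad aq_1L_2\le\lambda^{-9h^2/10}\sigma .
\end{equation}
The bound on $\lambda^\alpha$ is the only place where $\gamma<3/4$ is used.

We first show that, from the point of view of the new layer, the old ones are a constant gradient at rest.

\begin{lemma}\label{backgr}
For $-\tau\le t\le0$ we have
\begin{gather}
|\partial_1\Theta|+|U_2|+|U_3|\lesssim a_-p_1,\qquad|\partial_2\Theta|+|U_1|\lesssim g_-,\qquad|\partial_3\Theta|\lesssim q_3,\label{bg1}\\
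|\partial_2\Theta-G|\lesssim\delta g_-\langle x\rangle,\qquad q_1|U_1|\lesssim\delta\sigma\langle x\rangle^3 .\label{bg2}
\end{gather}
\end{lemma}
\begin{proof}
By (L1) and Bernstein's inequality, a derivative $\partial_i$ of the $j$th layer costs a factor $q_i(j)\log\lambda_j$. Summing (L2) over the layers gives \eqref{bg1}.

By \eqref{scales}, the layers with $j\le n-2$ contribute $\lesssim\lambda^{-h/3}g_-\le\delta g_-/q_3$ to $\partial_2\Theta$ and to $U_1$. This is acceptable in \eqref{bg2}. For $\vartheta_-$, (L2) and (L3) give
\[
|\partial_2\vartheta_--G|\lesssim g_-\Big(\sum_ip_i|x_i|+\lambda^\epsilon\sigma_-\tau\Big)\lesssim\delta g_-\langle x\rangle .
\]

It remains to consider $V=M_1\vartheta_-$. By (L3) and \eqref{crude}, $|\partial_tV|\lesssim\lambda^\epsilon\sigma_-g_-$. So (L4) and \eqref{scales} give $|\partial_3V(0,t)|\lesssim\lambda^{-h^2/3}g_-$. Also $|V|\lesssim g_-/p_3$, and $V(0,0,x_3,t)$ is odd in $x_3$. Taylor's formula yields
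\[
|V|\lesssim\frac{g_-}{p_3}\Big(p_1|x_1|+p_2|x_2|+\lambda^{-h^2/3}p_3|x_3|+(p_3|x_3|)^3\Big)\lesssim\frac{g_-}{p_3}\,\delta^3\langle x\rangle^3 .
\]
Finally, $q_1g_-\delta^3/p_3=\delta\sigma$.
\end{proof}

Let $q_3'=\lceil\sqrt2\,q_3\rceil$ and
\[
\xi_{ml}=\big((m+l)q_1,\ (m+l)q_2,\ mq_3+lq_3'\big).
\]
A \emph{packet} is a sum
\[
f=\sum_{|m|,|l|\le R}f_{ml}(x,t)\,e^{i\xi_{ml}\cdot x},\qquad-\tau\le t\le0,
\]
in which every $f_{ml}$ has spectrum in $\{|k_i|\le RL_i\}$. The number $R$, and the exponent $r$ below, will be bounded in terms of $K$ and $h$. For large $\lambda$ the spectra of different terms are disjoint. Products of packets are packets, with a larger $R$. Multiplication by $\Theta$, $U$ or their derivatives preserves the indices $m,l$, because $p_i\log\lambda\le L_i$.

Call a term \emph{fast} if $m+l\ne0$ and \emph{slow} otherwise. Let $f^\sharp$ and $f^\flat$ be the fast and slow parts of $f$. With $\mu=\sigma/5$, define
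\[
\pn fr=\sum_{m+l\ne0}\sup_{x,t}e^{-\mu t}\langle x\rangle^r|f_{ml}|+\sum_{m+l=0}\sup_{x,t}e^{-\mu t}|f_{ml}|.
\]

Consider a fast term. Since $\sqrt2$ is irrational, its spectrum lies where each $|k_i|$ is comparable to $q_i$. There $A$ is comparable to $q_1/q_3$, and $A^{1/2}$ to $q_2/q_3$. Apply Lemmas~\ref{kernel} and~\ref{symb} to the symbols $M_j(\xi_{ml}+k)$, and use $L_i\le\delta q_i$. We find that on a fast term, in the weighted norm,
\begin{equation}\label{fast}
\|M_1\|\le C\frac{q_2}{q_3},\qquad\|M_2\|+\|M_3\|\le C\frac{q_1}{q_3},\qquad\|M_2-M_2(\xi_{ml})\|\le C\delta\frac{q_1}{q_3}.
\end{equation}
Similarly $\|\partial_i\|\le Cq_i$ and $\|\Lambda^\alpha\|\le C\lambda^\alpha$, while a derivative $\partial_i$ of the envelope $f_{ml}$ costs only $CL_i$.

On a slow term, \eqref{crude} and Bernstein's inequality give, in the unweighted norm,
\begin{equation}\label{slow}
\|M_1\|\lesssim L_1^{1/2},\qquad\|M_2\|+\|M_3\|+\|\partial_1\|\lesssim L_1,\qquad\|\partial_2\|+\|\partial_3\|\lesssim L_2,
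\end{equation}
and again $\|\Lambda^\alpha\|\lesssim\lambda^\alpha$.

Put $\sigma_{ml}=-GM_2(\xi_{ml})$ for fast indices and $\sigma_{ml}=0$ for slow ones. Define $\cD$ and $\cL$ by
\begin{gather*}
\cD f=\sum(\partial_tf_{ml}-\sigma_{ml}f_{ml})e^{i\xi_{ml}\cdot x},\\
f_t+Mf\cdot\nabla\Theta+U\cdot\nabla f+\Lambda^\alpha f=\cD f+\cL f .
\end{gather*}
Both operators preserve the indices $m,l$.

\begin{lemma}\label{small}
For packets $f,f'$ and $r\ge3$,
\[
\pn{\cL f}{r-3}\lesssim\delta\sigma\pn fr,\qquad\pn{Mf\cdot\nabla f'}r\lesssim q_1L_2\pn fr\pn{f'}r .
\]
\end{lemma}
\begin{proof}
We begin with \textbf{the linear estimate}. For a fast term,
\begin{align*}
\cL f={}&\partial_2\Theta\,\big(M_2-M_2(\xi_{ml})\big)f+(\partial_2\Theta-G)M_2(\xi_{ml})f+U_1\partial_1f\\
&+\partial_1\Theta\,M_1f+\partial_3\Theta\,M_3f+U_2\partial_2f+U_3\partial_3f+\Lambda^\alpha f .
\end{align*}
By \eqref{fast} and Lemma~\ref{backgr}, each term of the first line costs $\delta\sigma$ and at most three powers of the weight. The second line costs $a_-p_1q_2+q_1+\lambda^\alpha$, which is at most $\delta\sigma$ by \eqref{rel2}.

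For a slow term, \eqref{slow} and \eqref{bg1} give the cost
\[
a_-p_1(L_1^{1/2}+L_2)+g_-L_1+\lambda^\alpha .
\]
Since $a_-p_1L_2=g_-L_1$, this is also $\lesssim\delta\sigma$.

We turn to \textbf{the bilinear estimate}. It is enough to take single terms $f=\phi e^{i\xi\cdot x}$ and $f'=\phi'e^{i\xi'\cdot x}$. If $f$ is slow, \eqref{slow} gives the cost $L_1^{1/2}q_1+L_1q_2\lesssim q_1L_2$. The product is fast only if $f'$ is fast, and then $f'$ supplies the weight.

If $f$ is fast, write $Mf=ve^{i\xi\cdot x}$. Incompressibility means that $i\xi\cdot v=-\operatorname{div}v$. The horizontal parts of $\xi$ and $\xi'$ are parallel: $(\xi_1',\xi_2')=\rho(\xi_1,\xi_2)$ with $|\rho|\le2R$. Hence
\[
Mf\cdot\nabla f'=\big(v\cdot\nabla\phi'-\rho\,\phi'\operatorname{div}v+i(\xi_3'-\rho\xi_3)v_3\phi'\big)e^{i(\xi+\xi')\cdot x}.
\]
The large frequencies $q_1,q_2$ have dropped out of the derivatives. By \eqref{fast} and \eqref{rel1}, the cost is
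\[
\frac{q_2}{q_3}L_1+\frac{q_1}{q_3}(L_2+q_3)\lesssim q_1L_2,
\]
and $v$ supplies the weight. In both cases the time weight is handled by $e^{2\mu t}\le e^{\mu t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key2}]
We start with \textbf{the leading term}. Take an even $\hat\chi\in C_0^\infty((-1,1)^3)$ with $\hat\chi\ge0$ and $\hat\chi(0)>0$. Let $\chi(x)$ be the multiple of $\sum_k\hat\chi(k_1/L_1,k_2/L_2,k_3/L_3)e^{ik\cdot x}$ with $\chi(0)=1$. By Poisson summation, $|\chi|\le C_r\langle x\rangle^{-r}$ for all $r$. Set
\[
f^0=a\chi(x)\big(4e^{\sigma_{10}t}\sin(\xi_{10}\cdot x)-b\,e^{\sigma_{01}t}\sin(\xi_{01}\cdot x)\big),
\]
where $b$ is determined by the condition
\begin{equation}\label{noshear}
\partial_3M_1f^0(0,0)=0 .
\end{equation}
Then $\cD f^0=0$.

We have $q_2^4\sim q_1^2q_3^2$. So on the spectra of $\chi e^{i\xi_{10}\cdot x}$ and $\chi e^{i\xi_{01}\cdot x}$, formula \eqref{symbol} gives, as $\lambda\to\infty$,
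\[
k_3M_1(k)\sim\frac{q_2k_3^2}{k_3^2+q_3^2},\qquad -M_2(k)\sim\frac{q_1k_3}{k_3^2+q_3^2}.
\]
Here $k_3\sim q_3$ for the first wave and $k_3\sim\sqrt2q_3$ for the second. Thus $k_3M_1$ is asymptotic to $q_2/2$ and $2q_2/3$ respectively, and $b\to3$. Consequently
\begin{equation}\label{grad}
\partial_2f^0(0,0)=(4-b)g\sim g .
\end{equation}
Moreover $\sigma_{10}\sim\frac12Gq_1/q_3$ and $\sigma_{01}\sim\frac{\sqrt2}3Gq_1/q_3$. Since $G\ge g_-/2$, both rates exceed $\mu$. Hence $\pn{f^0}r\le C_ra$.

Next we account for \textbf{the mirror image}. Call a packet symmetric if it is real, odd in $x$, and $\cR f^\flat=f^\flat$. Note that $\cR$ maps slow packets to slow packets of the same norm. For symmetric $f$ put
\[
\tilde f=f+\cR f^\sharp,\qquad Q(f)=Mf\cdot\nabla f+\cR\big(Mf^\sharp\cdot\nabla f^\sharp\big)^\flat .
\]
Then $\tilde f$ is odd and $\cR$-invariant, and $\cD f$, $\cL f$, $Q(f)$ are symmetric. Expanding, and using $\cR\Theta=\Theta$, we get
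\begin{equation}\label{expand}
\begin{aligned}
E(\Theta+\tilde f)-E(\Theta)={}&\big(\cD f+\cL f+Q(f)\big)^{\sim}\\
&+Mf^\sharp\cdot\nabla\cR f^\sharp+M\cR f^\sharp\cdot\nabla f^\sharp .
\end{aligned}
\end{equation}

Now we construct \textbf{the corrections}. Define a right inverse $\cG$ of $\cD$ by
\[
(\cG F)_{ml}(t)=\int_{t_{ml}}^te^{\sigma_{ml}(t-t')}F_{ml}(t')\,dt',\qquad
t_{ml}=\begin{cases}0,&\sigma_{ml}\ge\mu,\\-\tau,&\sigma_{ml}<\mu.\end{cases}
\]
In both cases $(\sigma_{ml}-\mu)(t-t')\le0$ under the integral. So $\pn{\cG F}r\le\tau\pn Fr$. Also, $\cG$ preserves symmetric packets.

Choose $J=J(K,h)$ with $\delta^J\le\lambda^{-K-4}$. Let $r_k=4J+3-3k$ and
\begin{equation}\label{picard}
f^{k+1}=f^0-\cG\big(\cL f^k+Q(f^k)\big),\qquad0\le k<J .
\end{equation}
Recall that $\sigma\tau=(\log\lambda)^2$. By Lemma~\ref{small}, \eqref{rel2} and induction,
\begin{equation}\label{conv}
\pn{f^{k}}{r_k}\le Ca,\qquad\pn{f^{k+1}-f^k}{r_{k+1}}\lesssim\delta^{k+1}a .
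\end{equation}
Let $f=f^J$. Then
\[
\cD f+\cL f+Q(f)=\cL(f^J-f^{J-1})+Q(f^J)-Q(f^{J-1}),
\]
and this is $\lesssim\sigma\delta^{J+1}$. At every point, one of the weights at $x$ and at its mirror image is at least $L_3\ge\delta^{-1}$. So the last two terms of \eqref{expand} are $\lesssim\lambda^2\delta^J$.

Define $\vartheta_n=\zeta(t/\tau)\tilde f$ for $t\ge-\tau$, and $\vartheta_n=0$ for earlier times. The cutoff produces the extra errors
\[
\tau^{-1}\zeta'\tilde f+(\zeta^2-\zeta)M\tilde f\cdot\nabla\tilde f .
\]
They are supported in $t\le-\tau/2$, so they are $\lesssim\lambda^2e^{-\mu\tau/2}=\lambda^2e^{-(\log\lambda)^2/10}$. This proves \eqref{resid}.

Let us check \textbf{the layer conditions}. Condition (L1) holds once $\log\lambda$ is large compared with $R$. Condition (L2) follows from \eqref{conv}, \eqref{fast} and \eqref{slow}. Differentiating \eqref{picard} and using $|\sigma_{ml}|\le C\sigma$ gives $|\partial_t\vartheta_n|\lesssim\sigma a$, and hence (L3).

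In (L4), the term $\cR f^\sharp$ contributes $\lesssim\lambda^2\delta^J$ at the origin, which is negligible. The bounds on $\partial_2\vartheta_n(0,0)$ follow from \eqref{grad} and \eqref{conv}.

The bound on the shear needs more than \eqref{conv}. The four main indices $\pm(1,0)$, $\pm(0,1)$ have $t_{ml}=0$. So at $t=0$ the corresponding terms of $f$ are exactly those of $f^0$, and by \eqref{noshear} they contribute nothing. Let $w^k$ be the sum of all the other terms of $f^k$. Then $w^0=0$. Since $\cL$ and $\cG$ preserve indices, Lemma~\ref{small} and \eqref{rel2} give
\[
\pn{w^{k+1}}{r_{k+1}}\lesssim\delta\pn{w^k}{r_k}+\lambda^{-9h^2/10}a .
\]
Thus $|w^J|\lesssim\lambda^{-9h^2/10}a$. By \eqref{crude},
\[
|\partial_3M_1w^J|\lesssim q_3\lambda^{1/2}\lambda^{-9h^2/10}a\lesssim\lambda^{\epsilon-9h^2/10}g .
\]
This proves (L4).

Finally we bound \textbf{the higher derivatives}. By (L1) only time derivatives matter. We claim that for each $j$, the $j$th time derivatives of all the envelopes $f^k_{ml}$ and of $\vartheta_n$ are bounded by $C_j\lambda_n^{C_j}$, uniformly in $n$ and $k$. For $j=0$ this is \eqref{conv}. The identities
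\[
\cD f^0=0,\qquad\cD f^{k+1}=-\cL f^k-Q(f^k)
\]
express the $j$th time derivative of an envelope through time derivatives of lower order of the envelopes and of $\Theta$. The expression is at most quadratic. Its number of terms and the norms of the operators in it are bounded by a fixed power of $\lambda_n$, as is $\tau_n^{-1}$. The claim follows by induction on $j$, carried out for all $n$ at once.
\end{proof}

\section{The critical exponent and further discussion}\label{disc}

Theorem~\ref{main1} contains a new proof of global regularity for $\gamma=1$, with a bound polynomial in the size of the solution. No H\"older estimate for the linear drift diffusion equation is needed. The constitutive law enters only through incompressibility and Lemma~\ref{symb}, so the theorem holds for every real, even, divergence free symbol with those bounds. Theorem~\ref{main2} shows that the loss of $3/2$ derivatives in \eqref{tame} is attained by actual solutions, up to an arbitrarily small power.

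Two questions about \eqref{mg} remain open. The first is the endpoint $\gamma=3/4$. The scaling that matters there is $x_1\sim x_2^2$ with $x_3$ fixed, and in this scaling the dissipation acts only in $x_1$. It is therefore not clear whether the methods of \cite{CV,KN,KNV} have a counterpart. The second is blow-up for $1/2<\gamma<3/4$ with $S=0$. Our source is smooth, but it plants each layer at an amplitude smaller than any power of its frequency, and the construction depends on this. For the inviscid porous media equation the source has recently been removed \cite{Zh,Dai}.

For the SQG equation the symbol has the same size in all directions, so the gain found here is absent. The present paper says nothing about its supercritical range. What it does show is that the scaling of the drift norm, which fixes the reach of \cite{CV} and \cite{KN}, need not fix the threshold for regularity in a model of physical origin.

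\end{document}
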